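\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\divv}{div}

\title{A short proof of symmetry-breaking and local stability\\
for a two-phase Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_\beta(B_r,A)$ be the first Robin eigenvalue of a two-phase body $A$ whose inner phase is the ball $B_r$. Cristoforoni and Villone found conditions that decide whether a concentric ball is a local minimum of $A\mapsto\lambda_\beta(B_r,A)$ at fixed volume. We prove their result directly from the Rayleigh quotient, without differentiating the eigenvalue with respect to the domain. The proof also extends the stability estimate from $C^{2,\gamma}$ to Lipschitz perturbations.\smallskip

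\textsc{Keywords:} symmetry-breaking, Robin boundary conditions, ground state substitution, thermal insulation

\textsc{MSC 2020:} 49Q10; 35P15; 49K20
\end{abstract}

\begin{center}
\begin{minipage}{11cm}
{\small\tableofcontents}
\end{minipage}
\end{center}

\section{Introduction}

Let $n\ge2$, let $a,\beta>0$, and let $B_r\subset\R^n$ be the ball of radius $r$ about the origin. Put $\rho=1$ in $B_r$ and $\rho=a$ elsewhere. Given a bounded Lipschitz domain $A$ with $B_r\Subset A$ and outer normal $\nu$, the lowest eigenvalue of
\[
\begin{cases}
-\divv(\rho\nabla v)=\lambda v&\text{in }A,\\[3pt]
a\,\partial_\nu v+\beta v=0&\text{on }\partial A
\end{cases}
\]
is
\begin{equation}\label{rayleigh}
\lambda_\beta(B_r,A)=\min_{v\in H^1(A)\setminus\{0\}}
\frac{\displaystyle\int_A\rho|\nabla v|^2\,dx+\beta\int_{\partial A}v^2\,d\Hn}{\displaystyle\int_Av^2\,dx}.
\end{equation}
This is the rate at which a conductor $B_r$, coated with a layer $A\setminus B_r$ of a second material, cools by convection. The search for the best coating of a given volume leads to
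\begin{equation}\label{problem}
\inf\bigl\{\lambda_\beta(B_r,A):\ A\text{ Lipschitz},\ B_r\Subset A,\ |A|=|B_R|\bigr\},\qquad R>r.
\end{equation}

For $a=1$ the ball solves \eqref{problem}, by the inequality of Bossel and Daners \cite{B86,D06}. In the limit of a thin and highly insulating layer, on the other hand, a uniform coating need not be optimal. This was shown in \cite{BBN17} for Dirichlet conditions and in \cite{DPO25} for Robin conditions (see also the survey \cite{CNT26}). The threshold there is $\lambda^N(B_r)$, the first positive eigenvalue of the Neumann Laplacian in $B_r$.\medskip

Cristoforoni and Villone \cite[Theorems 1.2 and 1.4]{CV} discovered that the same threshold appears in \eqref{problem} itself. The aim of this note is to give a short proof of their two theorems. We state them for Lipschitz perturbations, where \cite{CV} has $C^{2,\gamma}$ ones.

\begin{theorem}\label{thm1}
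Let $\beta>0$, $R>r>0$ and $0<a<1$.
\begin{itemize}
\item If $\lambda_\beta(B_r,B_R)>\lambda^N(B_r)$, then $B_R$ does not solve \eqref{problem}. More precisely, for some $\eta>0$,
\begin{equation}\label{breaking}
B_r\Subset B_R+t\vv\quad\text{and}\quad\lambda_\beta(B_r,B_R+t\vv)<\lambda_\beta(B_r,B_R)
\qquad\text{if }0<t<\eta,\ |\vv|=1.
\end{equation}
\item If $\lambda_\beta(B_r,B_R)<\lambda^N(B_r)$, then $B_R$ is a $W^{1,\infty}$-strictly stable local minimum under volume constraint (Definition~\ref{defstable}), and hence a $C^{2,\gamma}$-strictly stable one.
\end{itemize}
\end{theorem}

When $a>1$ the inequalities are reversed and a second threshold appears.

\begin{theorem}\label{thm2}
Let $\beta>0$, $R>r>0$ and $a>1$.
\begin{itemize}
\item If
\[
\lambda_\beta(B_r,B_R)<\lambda^N(B_r)\quad\text{or}\quad
\lambda_\beta(B_r,B_R)<\beta\frac{n-1}{R}-\frac{\beta^2}{a},
\]
then \eqref{breaking} holds for some $\eta>0$, so $B_R$ does not solve \eqref{problem}.
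\item If
\[
\lambda_\beta(B_r,B_R)>\lambda^N(B_r)\quad\text{and}\quad
\lambda_\beta(B_r,B_R)>\beta\frac{n-1}{R}-\frac{\beta^2}{a},
\]
then $B_R$ is a $W^{1,\infty}$-strictly stable local minimum under volume constraint, and hence a $C^{2,\gamma}$-strictly stable one.
\end{itemize}
\end{theorem}

The only earlier proof we know is that of \cite{CV}. It obtains smooth dependence of the eigenpair on the domain from Schauder theory, computes two shape derivatives, and diagonalises the second by a Steklov problem, in the manner of Bandle and Wagner \cite{BW}. It then proves a continuity estimate for the second derivative, so that the criterion of Dambrine and Lamboley \cite{DL19} applies.

None of these steps is needed here. We write each competitor in \eqref{rayleigh} as $v=uw$, where $u$ is the eigenfunction of $B_R$, continued slightly beyond $B_R$ as a solution of its equation. The change in the eigenvalue is then given exactly by a weighted Dirichlet integral of $w$ and an explicit boundary potential. We estimate the first by a one-dimensional identity, expand the second by Taylor's formula, and complete a square.\medskip

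The substitution $v=uw$ is the classical one of Jacobi and Picone (see \cite{FS08}). Its closest use is by Nitsch, Trombetti and Villone \cite[Proposition 4.1]{NTV}. They apply it in the one-phase Robin problem, with a different continuation of $u$, to deduce stability of eigenfunctions from the quantitative Bossel--Daners inequality. The logarithmic derivative of $u$ is central to \cite{B86,D06}, and its two-phase Riccati equation is in \cite[Proposition 3.5]{CV}. From \cite[Section 4.1]{CV} we take the idea that differentiating the radial equation leads to an interface term whose sign gives the Neumann threshold. Testing against a Neumann eigenfunction is familiar from the thin-layer problem \cite[Theorem 3.8]{CNT26}, and the expansion on nearly spherical sets follows Fuglede \cite{F89}. No result of these papers is used in the proofs.\medskip

Section~\ref{tools} fixes the notation and introduces two constants, $k$ and $J$, whose signs encode the hypotheses. Section~\ref{secdeficit} rewrites the eigenvalue of a nearly spherical set. The theorems are proved in Section~\ref{proofs}, and Section~\ref{remarks} comments on their sharpness and scope.

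\section{Notation and tools}\label{tools}

We write $\lambda=\lambda_\beta(B_r,B_R)$ and $\lambda^N=\lambda^N(B_r)$. Positive constants $c,C$, and the constants implicit in $O(\cdot)$, depend only on $n,a,\beta,r,R$.

\subsection{Nearly spherical sets and local optimality}

Let $S$ be the unit sphere, with surface measure $d\theta$ and tangential gradient $\nabla_\theta$, and write $x=s\theta$ with $s=|x|$. For $h\in W^{1,\infty}(S)$ with $\|h\|_\infty<R-r$, set
\[
A_h=\{s\theta:\ \theta\in S,\ 0\le s<R+h(\theta)\},\qquad
\|h\|_{H^1}^2=\int_S\bigl(h^2+|\nabla_\theta h|^2\bigr)\,d\theta .
\]

\begin{defi}\label{defstable}
Let $X$ be $W^{1,\infty}(S)$ or $C^{2,\gamma}(S)$. The ball $B_R$ is an \emph{$X$-strictly stable local minimum under volume constraint} if there are $c,\delta>0$ such that
\[
\lambda_\beta(B_r,A_h)-\lambda\ge c\|h\|_{H^1}^2
\qquad\text{whenever }\|h\|_X\le\delta\text{ and }|A_h|=|B_R|.
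\]
\end{defi}

After identifying $\partial B_R$ with $S$, this is the notion used in \cite{CV}, with the strongest Sobolev norm allowed there.

We shall use three classical facts. A bar denotes the mean over $S$, so that $\bar w(s)$ is the mean of $\theta\mapsto w(s\theta)$. The first two are the Poincar\'e inequalities
\begin{align}
\int_S|\nabla_\theta f|^2\,d\theta&\ge(n-1)\int_S(f-\bar f)^2\,d\theta,&&f\in H^1(S),\label{PS}\\
\int_{B_R}w^2\,dx&\le C\Bigl(\int_{B_R}|\nabla w|^2\,dx+\bar w(R)^2\Bigr),&&w\in H^1(B_R),\label{PB}
\end{align}
with equality in \eqref{PS} for $f(\theta)=\vv\cdot\theta$. The third is that $\lambda^N$ has an eigenfunction $F(s)\theta_1$ with $F>0$ on $(0,r]$ (see \cite{W56}).

\subsection{The radial eigenfunction}

The first eigenvalue $\lambda>0$ is simple and has a positive eigenfunction, which is therefore radial: $u(x)=U(|x|)$. The profile $U$ is continuous, is smooth on $[0,r]$ and on $[r,R]$, and satisfies
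\begin{equation}\label{ode}
\rho\,s^{n-1}U'(s)=-\lambda\int_0^st^{n-1}U(t)\,dt,\qquad aU'(R)+\beta U(R)=0.
\end{equation}
In particular $U'<0$ for $s>0$, and $U(R)>0$. We continue $U$ as a positive solution of the same differential equation to some $[0,R']$ with $R'>R$. Then $u$ and $\rho\nabla u$ are Lipschitz in $B_{R'}$, and $\divv(\rho\nabla u)=-\lambda u$ there. Define
\[
p=s^{n-1}U^2,\qquad q=-\rho\,\frac{U'}{U},
\]
and normalise $U$ so that $p(R)=1$. By \eqref{ode}, $q$ is continuous, also at $r$, and positive for $s>0$, with $q(0)=0$, $q'(0)=\lambda/n$ and $q(R)=\beta$. For $s\ne0,r$ we have
\begin{equation}\label{riccati}
q'=\lambda-\frac{n-1}{s}\,q+\frac{q^2}{\rho},\qquad \frac{p'}{p}=\frac{n-1}{s}-\frac{2q}{\rho}.
\end{equation}
Differentiating the first equation and using the second gives
\begin{equation}\label{jacobi}
(pq')'=\frac{n-1}{s^2}\,pq\qquad(s\ne0,r).
\end{equation}
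The two constants that govern the problem are
\begin{equation}\label{kJ}
k=q'(R)=\lambda-\beta\frac{n-1}{R}+\frac{\beta^2}{a},\qquad
J=p(r)q(r)\bigl(q'(r^-)-a\,q'(r^+)\bigr).
\end{equation}

\begin{lemma}\label{signs}
If $a<1$, then $k>0$. For every $a>0$, $J$ has the sign of $(1-a)(\lambda^N-\lambda)$.
\end{lemma}

\begin{proof}
The function $pq'$ vanishes at $0$ and, by \eqref{jacobi}, increases strictly on $(0,r)$ and on $(r,R)$. By \eqref{riccati} its jump at $r$ is $(1/a-1)p(r)q(r)^2$. So $k=p(R)q'(R)>0$ if $a<1$.

Next, \eqref{riccati} and the equation $-U''=\lambda U+\frac{n-1}{s}U'$ on $(0,r)$ give
\[
q'(r^-)-a\,q'(r^+)=(1-a)\Bigl(\lambda-\frac{n-1}{r}\,q(r)\Bigr)=-(1-a)\frac{U''(r^-)}{U(r)}.
\]
In $B_r$ the function $\partial_1u=U'(s)\theta_1$ solves $-\Delta\partial_1u=\lambda\,\partial_1u$. Green's formula for $\partial_1u$ and the Neumann eigenfunction $F(s)\theta_1$ reads
\[
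r^{n-1}F(r)\,U''(r^-)=(\lambda^N-\lambda)\int_0^rF\,U'\,s^{n-1}\,ds.
\]
Since $F>0$ and $U'<0$, the number $-U''(r^-)$ has the sign of $\lambda^N-\lambda$.
\end{proof}

\section{The eigenvalue deficit}\label{secdeficit}

From now on $\|h\|_{W^{1,\infty}}\le\delta$, where $\delta$ is small in terms of $n,a,\beta,r,R$. In particular $B_r\Subset A_h\Subset B_{R'}$. We introduce the weighted energy and the boundary potential
\[
D(w)=\int_{B_R}\rho u^2|\nabla w|^2\,dx,\qquad
g_h=p(R+h)\Biggl(\beta\sqrt{1+\frac{|\nabla_\theta h|^2}{(R+h)^2}}-q(R+h)\Biggr),
\]
where $p$ and $q$ are evaluated at the point $R+h(\theta)$.

\begin{lemma}\label{deficit}
There are quadratic forms $D_h,N_h$ on $H^1(B_R)$ such that
\begin{equation}\label{formula}
\lambda_\beta(B_r,A_h)-\lambda=\min_{w\in H^1(B_R)\setminus\{0\}}\frac{E_h(w)}{N_h(w)},\qquad
E_h(w):=D_h(w)+\int_Sg_h\,w(R\theta)^2\,d\theta,
\end{equation}
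and, for all $w\ne0$,
\begin{equation}\label{compare}
|D_h(w)-D(w)|\le C\delta\,D(w),\qquad 0<N_h(w)\le C\int_{B_R}w^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Every $v\in H^1(A_h)$ can be written as $v=uz$ with $z\in H^1(A_h)$, and conversely. The equation for $u$ gives
\[
\rho|\nabla v|^2-\lambda v^2=\rho u^2|\nabla z|^2+\divv(z^2u\rho\nabla u),\qquad u\rho\nabla u=-u^2q\,\theta.
\]
By the divergence theorem and \eqref{rayleigh},
\begin{equation}\label{ground}
\lambda_\beta(B_r,A_h)-\lambda=\min_{z\ne0}
\frac{\displaystyle\int_{A_h}\rho u^2|\nabla z|^2\,dx+\int_{\partial A_h}u^2(\beta-q\,\theta\cdot\nu)\,z^2\,d\Hn}{\displaystyle\int_{A_h}u^2z^2\,dx}.
\end{equation}
On $\partial A_h$, where $s=R+h(\theta)$, we have
\[
d\Hn=s^{n-1}\sqrt{1+s^{-2}|\nabla_\theta h|^2}\,d\theta,\qquad \theta\cdot\nu\,d\Hn=s^{n-1}\,d\theta.
\]
So the boundary integral equals $\int_Sg_h\,z((R+h)\theta)^2\,d\theta$.

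Now put $w=z\circ\Phi$, where
\[
\Phi(s\theta)=\Bigl(s+\frac{(s-r)_+}{R-r}\,h(\theta)\Bigr)\theta .
\]
This is a bi-Lipschitz map of $B_R$ onto $A_h$, with $\nabla\Phi=I+O(\delta)$, $\rho\circ\Phi=\rho$ and $u\circ\Phi=(1+O(\delta))u$. Let $D_h(w)$ and $N_h(w)$ be the volume integrals in the numerator and the denominator of \eqref{ground}. Then \eqref{formula} holds, and \eqref{compare} follows by changing variables.
\end{proof}

The error in \eqref{compare} is a small multiple of $D(w)$ itself, so it can be absorbed. This is why we need no information on the eigenfunction of $A_h$.

\subsection{The boundary potential}

Let $\Pi(h)=\int_S\bigl(|\nabla_\theta h|^2-(n-1)h^2\bigr)\,d\theta$.

\begin{lemma}\label{potential}
If $|A_h|=|B_R|$, then
\begin{align}
g_h&=-kh+O\bigl(h^2+|\nabla_\theta h|^2\bigr)\quad\text{a.e.\ on }S,\label{g1}\\
\int_Sg_h\,d\theta&=\frac{\beta k}{a}\int_Sh^2\,d\theta+\frac{\beta}{2R^2}\,\Pi(h)+O\bigl(\delta\|h\|_{H^1}^2\bigr).\label{g2}
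\end{align}
\end{lemma}

\begin{proof}
The function $G=p\,(\beta-q)$ is smooth near $R$, with $G(R)=0$ and $G'(R)=-k$. By \eqref{riccati} and \eqref{jacobi},
\[
G''(R)=-p'(R)k-(pq')'(R)=\frac{2\beta k}{a}-\frac{(n-1)k}{R}-\frac{(n-1)\beta}{R^2}.
\]
Taylor's formula gives
\[
g_h=-kh+\frac{G''(R)}2\,h^2+\frac{\beta}{2R^2}|\nabla_\theta h|^2+O\bigl(\delta(h^2+|\nabla_\theta h|^2)\bigr),
\]
which contains \eqref{g1}. The volume constraint $\int_S\bigl((R+h)^n-R^n\bigr)\,d\theta=0$ gives
\begin{equation}\label{volume}
\int_Sh\,d\theta=\Bigl(-\frac{n-1}{2R}+O(\delta)\Bigr)\int_Sh^2\,d\theta.
\end{equation}
Integrating the expansion of $g_h$ and inserting \eqref{volume}, we obtain \eqref{g2}.
\end{proof}

\subsection{The weighted energy}

\begin{lemma}\label{energy}
For $Y(\theta)=\vv\cdot\theta$ we have
\begin{equation}\label{mode}
D\bigl(q(s)Y(\theta)\bigr)=(a\beta k+J)\int_SY^2\,d\theta.
\end{equation}
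If $J>0$, there is $\sigma>ak/\beta$ such that
\begin{equation}\label{trace}
D(w)\ge\sigma\int_S\bigl(w(R\theta)-\bar w(R)\bigr)^2\,d\theta\qquad\text{for all }w\in H^1(B_R).
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be Lipschitz on $[0,R]$ and let $\xi=qy$. By \eqref{jacobi},
\[
p\Bigl(\xi'^2+\frac{n-1}{s^2}\,\xi^2\Bigr)=pq^2y'^2+(pqq'y^2)'
\]
on $(0,r)$ and on $(r,R)$. Multiplying by $\rho$ and integrating over both intervals, we get
\begin{equation}\label{picone}
I(\xi):=\int_0^R\rho p\Bigl(\xi'^2+\frac{n-1}{s^2}\,\xi^2\Bigr)ds
=\frac{ak}{\beta}\,\xi(R)^2+J\,y(r)^2+\int_0^R\rho pq^2y'^2\,ds.
\end{equation}
In polar coordinates,
\[
D(w)=\int_0^R\rho p\int_S\bigl((\partial_sw)^2+s^{-2}|\nabla_\theta w|^2\bigr)\,d\theta\,ds.
\]
Since $Y$ has mean zero and gives equality in \eqref{PS}, we have $D(qY)=I(q)\int_SY^2\,d\theta$. Thus \eqref{mode} is \eqref{picone} with $y=1$.

Suppose $J>0$. The weight $pq^2$ has a positive minimum on $[r,R]$, and
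\[
\beta^{-2}\xi(R)^2=y(R)^2\le2y(r)^2+2(R-r)\int_r^Ry'^2\,ds.
\]
Hence \eqref{picone} yields $I(\xi)\ge\sigma\,\xi(R)^2$ with a constant $\sigma>ak/\beta$ independent of $y$.

By density it suffices to prove \eqref{trace} for $w\in C^\infty(\overline{B_R})$. For each $\theta$, the function $\xi_\theta(s)=w(s\theta)-\bar w(s)$ is smooth and vanishes at $0$, where $q$ has a simple zero. So $\xi_\theta/q$ is Lipschitz. Subtracting the spherical mean does not increase $\int_S(\partial_sw)^2\,d\theta$. Together with \eqref{PS}, this gives
\[
D(w)\ge\int_SI(\xi_\theta)\,d\theta\ge\sigma\int_S\xi_\theta(R)^2\,d\theta.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{proofs}

Both theorems reduce to the next two propositions, which hold for every $a>0$. They are proved in Sections~\ref{secbreak} and~\ref{secstable}.

\begin{prop}\label{propbreak}
If $k<0$ or $J<0$, then \eqref{breaking} holds for some $\eta>0$.
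\end{prop}

\begin{prop}\label{propstable}
If $k>0$ and $J>0$, then $B_R$ is a $W^{1,\infty}$-strictly stable local minimum under volume constraint.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
We apply Lemma~\ref{signs}. If $a<1$, then $k>0$ and $J$ has the sign of $\lambda^N-\lambda$. If $a>1$, then $J$ has the sign of $\lambda-\lambda^N$, while $k=\lambda-\bigl(\beta\frac{n-1}{R}-\frac{\beta^2}{a}\bigr)$. In each theorem, the first item is therefore Proposition~\ref{propbreak} and the second is Proposition~\ref{propstable}. Stability in $C^{2,\gamma}(S)$ follows because this space embeds continuously in $W^{1,\infty}(S)$.
\end{proof}

\subsection{Symmetry-breaking}\label{secbreak}

\begin{proof}[Proof of Proposition~\ref{propbreak}]
Let $|\vv|=1$ and $Y=\vv\cdot\theta$. For small $t\in(0,R-r)$ we have $B_r\Subset B_R+t\vv=A_h$, where
\[
h=tY+\sqrt{R^2-t^2(1-Y^2)}-R=tY+O(t^2)\quad\text{in }C^1(S).
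\]
So we may take $\delta=Ct$. Since $\Pi(Y)=0$, Lemma~\ref{potential} gives
\[
g_h=-ktY+O(t^2),\qquad\int_Sg_h\,d\theta=\frac{\beta k}{a}\,t^2\int_SY^2\,d\theta+O(t^3).
\]
We test \eqref{formula} with the Lipschitz function $w=1+\kappa t\,q(s)Y(\theta)$, where $\kappa\in\{0,1/a\}$. Its boundary value is $1+\kappa\beta tY$. By \eqref{compare} and \eqref{mode},
\begin{align*}
E_h(w)&=t^2\Bigl(\kappa^2(a\beta k+J)+\frac{\beta k}{a}-2\kappa\beta k\Bigr)\int_SY^2\,d\theta+O(t^3)\\
&=t^2\Bigl(\frac{\beta k}{a}(1-a\kappa)^2+J\kappa^2\Bigr)\int_SY^2\,d\theta+O(t^3).
\end{align*}
Choose $\kappa=0$ if $k<0$, and $\kappa=1/a$ otherwise, in which case $J<0$. Then $E_h(w)<0$ for $0<t<\eta$, and \eqref{breaking} follows from \eqref{formula}. Neither $\int_SY^2\,d\theta$ nor the error bounds depend on $\vv$, so $\eta$ does not either.
\end{proof}

\subsection{Local stability}\label{secstable}

\begin{proof}[Proof of Proposition~\ref{propstable}]
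Take $\sigma$ from Lemma~\ref{energy} and fix $\mu$ with $0<ak/\beta<\mu<\sigma$. Let $|A_h|=|B_R|$ and $w\in H^1(B_R)$, and write $w(R\theta)=b+\psi(\theta)$ with $b=\bar w(R)$. We have $|g_h|\le C\delta$ by \eqref{g1}, and $2bg_h\psi\ge-\mu\psi^2-b^2g_h^2/\mu$. Hence
\[
g_h\,(b+\psi)^2\ge b^2\Bigl(g_h-\frac{g_h^2}{\mu}\Bigr)-(\mu+C\delta)\psi^2 .
\]
Integrating, and using \eqref{compare} and \eqref{trace}, we obtain
\begin{equation}\label{lower}
E_h(w)\ge\Bigl(1-\frac\mu\sigma-C\delta\Bigr)D(w)+b^2\int_S\Bigl(g_h-\frac{g_h^2}{\mu}\Bigr)d\theta.
\end{equation}
By Lemma~\ref{potential},
\[
\int_S\Bigl(g_h-\frac{g_h^2}{\mu}\Bigr)d\theta=c_1\int_Sh^2\,d\theta+c_2\,\Pi(h)+O\bigl(\delta\|h\|_{H^1}^2\bigr),
\]
where $c_1=k(\beta/a-k/\mu)$ and $c_2=\beta/(2R^2)$ are positive. By \eqref{PS} and \eqref{volume},
\[
\Pi(h)\ge-C\,\bar h^{\,2}\ge-C\delta^2\|h\|_{H^1}^2 .
\]
Since $\|h\|_{H^1}^2=n\int_Sh^2\,d\theta+\Pi(h)$, it follows that
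\[
\int_S\Bigl(g_h-\frac{g_h^2}{\mu}\Bigr)d\theta\ge\bigl(\min\{c_1/n,\,c_2\}-C\delta\bigr)\|h\|_{H^1}^2 .
\]
Fix $\delta$ so small that this coefficient and the coefficient of $D(w)$ in \eqref{lower} are positive, and that $\|h\|_{H^1}\le1$. Then
\[
E_h(w)\ge c\,\|h\|_{H^1}^2\bigl(D(w)+b^2\bigr).
\]
By \eqref{compare} and \eqref{PB}, $N_h(w)\le C\bigl(D(w)+b^2\bigr)$. So \eqref{formula} gives $\lambda_\beta(B_r,A_h)-\lambda\ge c\|h\|_{H^1}^2$.
\end{proof}

\section{Further remarks}\label{remarks}

\begin{remark}
The stability estimate has the right order. Take $w=1$ in \eqref{formula}. Then $D_h(1)=0$ and $N_h(1)\ge\int_{B_r}u^2\,dx$, so \eqref{g2} gives
\[
\lambda_\beta(B_r,A_h)-\lambda\le C\|h\|_{H^1}^2
\]
for all small volume-preserving Lipschitz perturbations. In the stable regime the deficit is thus comparable to $\|h\|_{H^1}^2$.
\end{remark}

\begin{remark}
The two theorems together say that $B_R$ is strictly stable if $\min\{k,J\}>0$, and is improved by small translations if $\min\{k,J\}<0$. As in \cite{CV}, nothing is claimed when $\min\{k,J\}=0$. We have not treated the Dirichlet and thin-layer variants discussed in the last section of \cite{CV}.
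\end{remark}

\end{document}
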